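\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Dynamical Amrein--Berthier uncertainty]{Dynamical Amrein--Berthier Uncertainty on Sets of Finite Measure}
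\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Amrein--Berthier uncertainty principle, Schr\"odinger equation, sets of finite measure, Fourier integral operators, unique continuation}
\subjclass[2020]{35Q41, 35S30, 35B60, 42B37}

\begin{abstract}
We prove the two--time Amrein--Berthier inequality on arbitrary sets of finite measure for time-independent Yajima--type Hamiltonians, perturbed by uniformly continuous and $L^p$ potentials. No symmetry and no lower bound on the potential are required. The inequality holds at every time at which the classical flow has bounded refocusing, a condition equivalent to the boundedness of the kernel of the unperturbed propagator. For perturbations of quadratic Hamiltonians the constant depends on the sets only through their measures. For compact sets we weaken the vertical nonrefocusing condition of D'Ancona, Fiorletta and Nicola to the exact condition for compactness, and for semibounded Hamiltonians we give a necessary and sufficient criterion for the inequality. Counterexamples show that vertical nonrefocusing is not enough on sets of finite measure, that uniform continuity cannot be replaced by boundedness, and that time independence cannot be dropped.
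\end{abstract}

\maketitle

\section{Introduction}

A \emph{dynamical uncertainty principle} forbids a nonzero solution of an evolution equation from being too concentrated at two distinct times. For Schr\"odinger equations the most developed results measure concentration by Gaussian decay \cite{EKPV,FBM}. Here it is measured by the Lebesgue measure of the support. For $u(t)=e^{-itH}u(0)$ we study the inequality
\begin{equation}\label{eq:AB}
\|u(t)\|_{L^2}\le C\bigl(\|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)}\bigr),\qquad t\in\R.
\end{equation}

For the free particle, \eqref{eq:AB} is equivalent to the corresponding inequality for the Fourier transform \cite{WWZ}. It therefore holds for all sets $E,F$ of finite measure, by the theorem of Amrein and Berthier \cite{AB} (see also Benedicks \cite{Ben}). By the work of Nazarov \cite{Naz} and Jaming \cite{Jam}, the constant depends on the sets only through $|E|$ and $|F|$.

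In the presence of potentials, the general results that we know of concern \emph{compact} sets. D'Ancona and Fiorletta \cite{DF} proved \eqref{eq:AB} on compact sets for subquadratic electric and sublinear magnetic potentials, and for Coulomb potentials. They reached sets of finite measure in special situations: under a translational or rotational symmetry, for metaplectic operators, and, given dispersive decay, for $T$ large in terms of $|E|$ and $|F|$. Our starting point is the paper of D'Ancona, Fiorletta and Nicola \cite{DFN}, which treats Yajima--type Hamiltonians with potential bounded from below. Write $X(y,\eta)$ for the position at time $T$ of the classical trajectory issued from $(y,\eta)$. Their main result \cite[Theorem 5.1]{DFN} gives \eqref{eq:AB} on compact sets under \emph{vertical nonrefocusing}, which amounts to $|X(0,\eta)|\ge c|\eta|$ for large $|\eta|$.

The purpose of this paper is to pass to arbitrary sets of finite measure. We consider $H=H_0+W$, where $H_0$ is a time-independent Yajima--type Hamiltonian, not necessarily bounded from below, and $W$ is the sum of a uniformly continuous and an $L^p$ potential. The flow is that of $H_0$. Theorem \ref{the:main} proves \eqref{eq:AB} for \emph{all sets of finite measure} under the \emph{bounded refocusing} condition
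\begin{equation}\label{eq:bdd}
\sup_{x,y\in\rd}\bigl|\{\eta\in\rd:\ |X(y,\eta)-x|\le1\}\bigr|<\infty,
\end{equation}
and for all compact sets under \emph{vertical properness},
\begin{equation}\label{eq:proper}
|X(0,\eta)|\to\infty\qquad\text{as }|\eta|\to\infty.
\end{equation}
Condition \eqref{eq:bdd} holds if and only if $e^{-iTH_0}$ has a bounded kernel, and in particular for all small $T\ne0$. Condition \eqref{eq:proper} holds if and only if $\one_Fe^{-iTH_0}\one_E$ is compact for all compact $E,F$. For semibounded Hamiltonians, Theorem \ref{the:criterion} shows that \eqref{eq:AB} holds on all sets of finite measure exactly when the corresponding localized propagators all have essential norm less than one.

If $H_0$ is quadratic, both conditions say that the upper right block $B_T$ of the linear flow is invertible. In this case we prove more: the constant depends on the sets only through their measures (Theorem \ref{the:uniform}). This applies, for every $T\ne0$, to $-\frac12\Delta+W$ with any real uniformly continuous $W$, and to Coulomb potentials in $\R^3$.

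As in \cite{DF,DFN}, compactness reduces the problem to the finite dimensional space of data localized at both times, in which one looks for an eigenfunction of $H$. Those papers find it by finite speed of propagation. This tool is not available to us, because every metric neighborhood of a set of finite measure may be all of $\rd$. Its substitute is Lemma \ref{lem:key}: if $f$ lives on a set of finite measure and $L$ is a suitable Schr\"odinger operator, the normalized difference quotients $(f-e^{-tL}f)/t$ concentrate, as $t\to0$, on one fixed set of finite measure. Together with compactness, this forces doubly localized data into the domain of $H$. Since $H$ is local, it then acts on the space of such data, as in the argument of Bardos, Lebeau and Rauch \cite{BLR}.

We also test the hypotheses. For asymptotically quadratic $H=H_0$, the condition $\det B_T\ne0$ is necessary as well as sufficient on sets of finite measure. On such sets the inequality can fail under the assumptions of \cite{DFN}. For $-\frac12\Delta+W$ with $W$ merely bounded, it holds when $|T|\|W\|_\infty<1$, and in dimension $d\ge2$ it can fail when $|T|\|W\|_\infty\le10$. For time-dependent Hamiltonians it can fail even on compact sets. Our constants are not explicit. We do not know whether Theorem \ref{the:uniform} extends to nonquadratic $H_0$, and we do not claim that \eqref{eq:bdd} is necessary for \eqref{eq:AB} in general.

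Section \ref{sec:tools} collects the phase space tools. Section \ref{sec:FIO} proves compactness and regularity for localized Fourier integral operators, and Section \ref{sec:prop} places the Schr\"odinger propagator in that framework. The main results are stated and proved in Section \ref{sec:main}, and the counterexamples are in Section \ref{sec:counter}.

\section{Phase space tools}\label{sec:tools}

\subsection{Notation}
All sets are measurable. We write $\|\cdot\|$ for the norm of $L^2=L^2(\rd)$ and for the operator norm, $\|\cdot\|_{\rm ess}$ for the distance from the compact operators, and $\jp{x}=(1+|x|^2)^{1/2}$. Let $N=-\Delta+|x|^2$. Its domain
\[
\Sigma=\{f:\ x^\alpha\partial^\beta f\in L^2\text{ for }|\alpha|+|\beta|\le2\}
\]
is normed by $\|Nf\|$. For an operator $K$ we put $\|K\|_*=\|K\|+\|K\|_{\Sigma\to\Sigma}$.

\subsection{The short-time Fourier transform and the classes $FIO(\chi)$}
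(\cite{Gro,CGNR,Tat}) For $z=(y,\eta)\in\rdd$ let $\pi(z)f(x)=e^{i\eta\cdot(x-y/2)}f(x-y)$. Let $g$ be the positive multiple of $e^{-|x|^2/2}$ with $\|g\|=(2\pi)^{-d/2}$, and $V_gf(z)=\langle f,\pi(z)g\rangle$. Then $V_g^*V_g=I$, and the operators
\[
\Pi_R=V_g^*\one_{\{|z|\le R\}}V_g
\]
are compact.

A \emph{tame canonical transformation} is a symplectic diffeomorphism $\chi$ of $\rdd$ whose derivatives of order at least one are bounded. It is bi-Lipschitz and preserves Lebesgue measure. We denote by $X(z)\in\rd$ the position component of $\chi(z)$.

\begin{definition}
An operator $\cA$ belongs to $FIO(\chi)$ if for every $k$
\begin{equation}\label{eq:FIO}
|\langle\cA\pi(z)g,\pi(w)g\rangle|\le C_k\jp{w-\chi(z)}^{-k},\qquad z,w\in\rdd.
\end{equation}
A subset of $FIO(\chi)$ is \emph{bounded} if the same constants $C_k$ work for all its elements.
\end{definition}

The class is unchanged if $\chi$ is modified by a bounded amount. By Schur's test and by the inversion formula,
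\begin{equation}\label{eq:packet}
\|\cA\|\le C,\qquad|\cA\pi(z)g(x)|\le C'_k\jp{x-X(z)}^{-k},
\end{equation}
uniformly on bounded subsets.

\subsection{Regularized weights}
For a selfadjoint operator $L\ge1$ and $0<t\le1$ set
\[
m_t(L)=t^{-1}(I-e^{-tL}).
\]
The spectral theorem gives
\begin{equation}\label{eq:spectral}
\|Le^{-tL}f\|\le\|m_t(L)f\|,\qquad\|L^{-1}m_t(L)f\|\le\|f\|.
\end{equation}
If $f\notin D(L)$, then $\|m_t(L)f\|\to\infty$ as $t\to0$, by monotone convergence. Hence, by the second inequality,
\begin{equation}\label{eq:weak}
f\notin D(L)\quad\Longrightarrow\quad\frac{m_t(L)f}{\|m_t(L)f\|}\rightharpoonup0\quad\text{as }t\to0.
\end{equation}

\begin{proposition}\label{pro:conj}
Let $m_t=m_t(N)$.
\begin{itemize}
\item[(i)] For every operator $K$ we have $\|m_tKm_t^{-1}\|\le\|K\|_*$.
\item[(ii)] If $\cA\in FIO(\chi)$, then $\{m_t\cA m_t^{-1}\}_{0<t\le1}$ is bounded in $FIO(\chi)$.
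\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $f=tm_tf+e^{-tN}f$. Since $\|tm_t\|\le1$, \eqref{eq:spectral} yields
\[
\|m_tKf\|\le\|Km_tf\|+\|NKe^{-tN}f\|\le\|K\|_*\|m_tf\|.
\]

(ii) Identify $(y,\eta)$ with $y+i\eta\in\mathbb C^d$. The Hermite expansion of coherent states gives, for $s\ge0$,
\[
\langle e^{-sN}\pi(z)g,\pi(w)g\rangle=\|g\|^2\exp\bigl(-sd-\tfrac14|z|^2-\tfrac14|w|^2+\tfrac12e^{-2s}z\cdot\bar w\bigr).
\]
The modulus of this expression is at most
\[
\exp\bigl(-sd-\tfrac18(1-e^{-2s})|z|^2-\tfrac1{16}|z-w|^2\bigr),
\]
and differentiation in $s$ costs a factor at most $d+|z||w|$. With $\mu_t(z)=\min(\jp{z}^2,1/t)$ we deduce
\[
|\langle m_t\pi(z)g,\pi(w)g\rangle|\le C\mu_t(w)e^{-|z-w|^2/32}.
\]
Next, $m_t^{-1}=t\sum_{j\ge0}e^{-jtN}$. Comparing the sum with an integral we get
\[
|\langle m_t^{-1}\pi(z)g,\pi(w)g\rangle|\le C(t+\jp{z}^{-2})e^{-|z-w|^2/16}\le\frac{2C}{\mu_t(z)}e^{-|z-w|^2/16}.
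\]
Composing these two bounds with \eqref{eq:FIO}, we obtain
\[
|\langle m_t\cA m_t^{-1}\pi(z)g,\pi(w)g\rangle|\le C_k\frac{\mu_t(w)}{\mu_t(z)}\jp{w-\chi(z)}^{-k}.
\]
Finally $\mu_t(w)\le C\jp{w-\chi(z)}^2\mu_t(z)$, because $\chi$ is Lipschitz.
\end{proof}

\section{Compactness and regularity for localized Fourier integral operators}\label{sec:FIO}

Let $\chi$ be a tame canonical transformation. We treat two cases in parallel:
\begin{equation}\label{eq:cases}
\begin{aligned}
&\text{either $\chi$ satisfies \eqref{eq:bdd} and $E,F$ have finite measure,}\\
&\text{or $\chi$ satisfies \eqref{eq:proper} and $E,F$ are bounded.}
\end{aligned}
\end{equation}

\subsection{Compactness}

\begin{theorem}[Localized compactness]\label{the:compact}
Assume \eqref{eq:cases} and let $\cB\subset FIO(\chi)$ be bounded. Then
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\ \sup_{\cA\in\cB}\|\one_F\cA(I-\Pi_R)\one_E\|=0.
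\end{equation}
In particular each $\one_F\cA\one_E$ is compact, and $\sup_{\cA\in\cB}\|\one_F\cA\one_Eh_n\|\to0$ whenever $h_n\rightharpoonup0$. Under \eqref{eq:bdd}, every $\cA\in FIO(\chi)$ has a bounded kernel.
\end{theorem}

\begin{proof}
Assume \eqref{eq:bdd}. By \eqref{eq:packet}, the kernel of $\cA(I-\Pi_R)$ is dominated by
\[
k_R(x,x')=C\int_{|(y,\eta)|>R}\jp{x-X(y,\eta)}^{-d-1}g(x'-y)\,dy\,d\eta.
\]
Covering $\rd$ by unit balls, we see from \eqref{eq:bdd} that the integral in $\eta$ of the first factor is bounded uniformly in $x,y$. Thus $k_0$ is bounded, and $k_R$ decreases to zero pointwise. By dominated convergence $k_R\to0$ in $L^2(F\times E)$, which gives \eqref{eq:tail}.

Now assume \eqref{eq:proper}, with $E,F$ bounded. By Plancherel's theorem
\[
\varepsilon(r):=\|\one_{\{|y|>r\}}V_g\one_{E\cup F}\|\to0\qquad\text{as }r\to\infty.
\]
Write our operator as $\one_FV_g^*(V_g\cA V_g^*)\one_{\{|z|>R\}}V_g\one_E$. With an error $C\varepsilon(r)$, we may restrict the kernel of $V_g\cA V_g^*$ to points $z,w$ whose position components have length at most $r$. If $R$ is large in terms of $r$, then $|z|>R$ and $|y|\le r$ imply $|X(z)|>2r$, by \eqref{eq:proper} and the Lipschitz bound. So $|w-\chi(z)|>r$ on the remaining part of the kernel. By \eqref{eq:FIO} and Schur's test this part has norm $O(1/r)$.
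\end{proof}

Both conditions are exact.

\begin{proposition}\label{pro:converse}
Let $\cA\in FIO(\chi)$ be unitary. If $\one_F\cA\one_E$ is compact for all balls $E,F$, then \eqref{eq:proper} holds. If $\cA$ has a bounded kernel, then \eqref{eq:bdd} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:packet}, for every $r_0$ there is $r$, independent of $x_0,y_0$, such that $K=\one_{B(x_0,r)}\cA\one_{B(y_0,r)}$ satisfies $\|K\pi(z)g\|\ge\|g\|/2$ on the set
\[
Z=\{z=(y,\eta):\ |y-y_0|\le1,\ |X(z)-x_0|\le r_0\}.
\]
If $K$ is compact then $Z$ is bounded, since $\pi(z)g\rightharpoonup0$ as $|z|\to\infty$. This gives \eqref{eq:proper}. If the kernel is bounded, then
\[
\tfrac14\|g\|^2|Z|\le\int\|K\pi(z)g\|^2dz=\|K\|_{HS}^2\le Cr^{2d}.
\]
Taking $r_0=1+\operatorname{Lip}(\chi)$ we obtain \eqref{eq:bdd}.
\end{proof}

\subsection{Regularity}
Let $A:\rd\to\rd$ be smooth with bounded first derivatives. Put $P_j=-i\partial_j-A_j$ and
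\[
|v|_2=|v|+\sum_j|P_jv|+\sum_{j,k}|P_jP_kv|.
\]
We call a selfadjoint operator $L\ge1$ \emph{admissible} if, for some such $A$,
\begin{gather}
\bigl\||v|_2\bigr\|\le C\|Lv\|,\qquad v\in D(L),\label{eq:elliptic}\\
|e^{-tL}f(x)|\le Ct^{-d/2}\int e^{-c|x-y|^2/t}|f(y)|\,dy,\qquad0<t\le1.\label{eq:gauss}
\end{gather}
For instance $N$ is admissible, with $A=0$. The next lemma is the key to the paper. The gain from low density is in the spirit of the thin sets of \cite{SVW}. What matters here is that the error is small compared with $m_t(L)f$ itself, with no regularity assumed on $f$.

\begin{lemma}\label{lem:key}
Let $L$ be admissible and $|E|<\infty$. There are a set $E^*\supset E$ of finite measure, bounded if $E$ is bounded, and a function $\varepsilon(t)\to0$ as $t\to0$, such that
\[
\|m_t(L)f\|_{L^2(\rd\setminus E^*)}\le\varepsilon(t)\|m_t(L)f\|
\]
for every $f\in L^2$ vanishing outside $E$.
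\end{lemma}

\begin{proof}
\emph{The set $E^*$.} Fix $\delta=\delta(d)>0$ so small that $\|\ell\|_{L^2(Z)}\le\frac12\|\ell\|_{L^2(B)}$ whenever $\ell$ is an affine function, $B$ is a ball, and $Z\subset B$ has $|Z|\le\delta|B|$. Let $\rho(x,r)=|E\cap B(x,r)|/|B(x,r)|$. We choose $E^*$ so that
\begin{equation}\label{eq:theta}
\theta(r):=\sup_{x\notin E^*}\rho(x,r)\le\delta\quad\text{for all }r>0,\qquad\lim_{r\to0}\theta(r)=0.
\end{equation}
If $E$ is bounded, a large ball will do. In general, the sets
\[
Z_{j,r}=\{x\notin E:\ \sup_{s\le r}\rho(x,s)>1/j\}
\]
have finite measure by the maximal theorem. By the density theorem they decrease to a null set as $r\to0$. Choose $s_j$ with $|Z_{j,s_j}|\le2^{-j}$, and let $E^*$ be the union of $E$, of $\{\sup_r\rho(\cdot,r)>\delta\}$, and of all the $Z_{j,s_j}$.

\emph{A Poincar\'e inequality.} Put $v=e^{-tL}f$ and $G=|m_t(L)f|+|v|_2$. By \eqref{eq:elliptic} and \eqref{eq:spectral},
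\begin{equation}\label{eq:G}
\|G\|\le C\|m_t(L)f\|.
\end{equation}
Fix $x\notin E^*$ and $B=B(x,r)$ with $r\ge\sqrt t$. Let $\tilde f(y)=e^{-iA(x)\cdot y}f(y)$, and define $\tilde v$ in the same way. Since $|A(y)-A(x)|\le Cr$ on $B$, we have $|\nabla^2\tilde v|\le C(1+r)^2|v|_2$ there. By the second order Poincar\'e inequality, some affine $\ell$ satisfies
\[
\|\tilde v-\ell\|_{L^2(B)}\le Cr^2(1+r)^2\|G\|_{L^2(B)}.
\]
The same bound holds for $\tilde f-\ell$, because $|f-v|\le tG\le r^2G$. Since $f=0$ on $B\setminus E$, the choice of $\delta$ gives
\[
\|\ell\|_{L^2(B)}\le2\|\ell\|_{L^2(B\setminus E)}\le2\|\tilde f-\ell\|_{L^2(B)}.
\]
Hence $\|f\|_{L^2(B)}\le Cr^2(1+r)^2\|G\|_{L^2(B)}$. The Cauchy--Schwarz inequality on $B\cap E$ now yields
\begin{equation}\label{eq:average}
\frac1{|B|}\int_B|f|\le C\theta(r)^{1/2}r^2(1+r)^2G_r(x),\qquad G_r(x):=\Bigl(\frac1{|B|}\int_BG^2\Bigr)^{1/2}.
\end{equation}

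\emph{Conclusion.} Outside $E^*$ we have $m_t(L)f=-v/t$. Split the integral in \eqref{eq:gauss} into dyadic annuli of radii $r_j=2^j\sqrt t$, $j\ge0$. Since $r_j^2(1+r_j)^2\le4\cdot16^jt$, \eqref{eq:average} gives
\[
|m_t(L)f(x)|\le C\sum_{j\ge0}e^{-c'4^j}2^{j(d+4)}\theta(r_j)^{1/2}G_{r_j}(x)\quad\text{for a.e. }x\notin E^*.
\]
By Fubini's theorem $\|G_r\|=\|G\|$. In view of \eqref{eq:G}, the lemma holds with
\[
\varepsilon(t)=C\sum_{j\ge0}e^{-c'4^j}2^{j(d+4)}\theta(2^j\sqrt t)^{1/2},
\]
which tends to zero by \eqref{eq:theta}.
\end{proof}

\begin{theorem}[Regularity of doubly localized functions]\label{the:reg}
Assume \eqref{eq:cases}. Let $U$ be a unitary operator with $\|U\|_*+\|U^{-1}\|_*<\infty$ which is a limit, in the norm $\|\cdot\|_*$, of operators in $FIO(\chi)$. If $f\in L^2$ vanishes outside $E$ and $Uf$ vanishes outside $F$, then $f\in\Sigma$.
\end{theorem}

\begin{proof}
Suppose $f\notin\Sigma$. With $m_t=m_t(N)$, put
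\[
h_t=\frac{m_tf}{\|m_tf\|},\qquad k_t=\frac{m_tUf}{\|m_tf\|}=m_tUm_t^{-1}h_t.
\]
By Proposition \ref{pro:conj}(i), $c\le\|k_t\|\le C$ for some $c>0$. By Lemma \ref{lem:key}, $h_t=\one_{E^*}h_t+o(1)$ and $k_t=\one_{F^*}k_t+o(1)$ as $t\to0$. Choose $\cA\in FIO(\chi)$ with $\|U-\cA\|_*\le c/2$. Then
\[
c\le\|k_t\|\le\frac c2+\|\one_{F^*}m_t\cA m_t^{-1}\one_{E^*}h_t\|+o(1).
\]
The middle term tends to zero by \eqref{eq:weak}, Proposition \ref{pro:conj}(ii) and Theorem \ref{the:compact}. This is a contradiction.
\end{proof}

\section{The Schr\"odinger propagator}\label{sec:prop}

Fix once and for all a finite exponent $p>\max(2,2d/3)$. All potentials are real.

\begin{definition}
A time-independent \emph{Yajima--type Hamiltonian} is an operator
\[
H_0=\tfrac12(i\nabla+A(x))^2+V(x)=\tfrac12P^2+V
\]
with smooth $A,V$ such that, for some $\varepsilon>0$ and all $|\alpha|\ge1$,
\[
|\partial^\alpha A|+|\partial^\alpha\nabla V|+\jp{x}^{1+\varepsilon}|\partial^\alpha(\partial_jA_k-\partial_kA_j)|\le C_\alpha.
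\]
We denote by $\cW$ the class of potentials $W=W'+W''$ with $W'$ uniformly continuous, possibly unbounded, and $W''\in L^p(\rd)$.
\end{definition}

We use three known facts. First, the Hamiltonian flow $\chi_t$ of $H_0$ consists of tame canonical transformations, uniformly Lipschitz for bounded $t$ \cite[Section 2]{Yaj}. Second, there is $T_0>0$ such that
\begin{equation}\label{eq:disp}
\|e^{-itH_0}\|_{L^1\to L^\infty}\le C|t|^{-d/2},\qquad0<|t|<T_0,
\end{equation}
see \cite[Theorem 4 and Remark (a)]{Yaj}. Third, $e^{-itH_0}\in FIO(\chi_t)$ for every $t$ \cite[Proposition 4.3]{DFN}.

\begin{lemma}\label{lem:adm}
Let $H_0$ be of Yajima--type with $V$ bounded from below, and let $W\in L^p+L^\infty$. Then $H_0+W+c$ is admissible for large $c$. If $V\ge\jp{x}^2$, its domain is $\Sigma$.
\end{lemma}

\begin{proof}
We may assume $V\ge0$. For $v\in C_c^\infty$, which is a core for $H_0$ \cite{LS}, integration by parts gives
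\[
\|H_0v\|^2=\tfrac14\|P^2v\|^2+\|V^{1/2}Pv\|^2+\|Vv\|^2-\tfrac12\langle(\Delta V)v,v\rangle.
\]
The functions $[P_j,P_k]$ and their gradients are bounded, so
\[
\sum_{j,k}\|P_jP_kv\|^2\le\|P^2v\|^2+C\|Pv\|^2+C\|v\|^2.
\]
For $W=0$ these two formulas give \eqref{eq:elliptic} and, since $|A|\le C\jp{x}$, the assertion on the domain. The potential $W$ has relative bound zero with respect to $-\Delta$. By the diamagnetic inequality \cite{AHS} the same is true with respect to $H_0$, so both conclusions persist. The same inequality gives $|e^{-t(H_0+W)}f|\le e^{-t(-\Delta/2+W)}|f|$. Thus \eqref{eq:gauss} follows from the Gaussian bound for Kato class potentials \cite[Proposition B.6.7]{Sim}.
\end{proof}

\begin{proposition}\label{pro:approx}
Let $H=H_0+W$, with $H_0$ of Yajima--type and $W\in\cW$. Then $H$ is essentially selfadjoint on $\Sigma$, and $e^{-itH}$ is a strongly continuous group on $\Sigma$. There are smooth Lipschitz potentials $W_n$ such that, for every $T$,
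\[
e^{-iT(H_0+W_n)}\in FIO(\chi_T),\qquad\|e^{-iT(H_0+W_n)}-e^{-iTH}\|_*\to0.
\]
\end{proposition}

\begin{proof}
Suppose first that all derivatives of $W$ of order at least one are bounded. Then $H$ is of Yajima--type. If $\chi'_t$ is its flow,
\begin{equation}\label{eq:flows}
\frac d{dt}\chi_{T-t}(\chi'_t(z))=D\chi_{T-t}\cdot(0,-\nabla W)\big|_{\chi'_t(z)}.
\end{equation}
Hence $\chi'_T-\chi_T$ is bounded and $e^{-iTH}\in FIO(\chi_T)$.

A general $W\in\cW$ is the sum of such a potential, namely a mollification of $W'$, and of a limit in $L^p+L^\infty$ of functions bounded with all their derivatives. We absorb the first summand in $V$. It then suffices to consider $W\in L^p+L^\infty$, to prove the first two assertions, and to show that $e^{-iTH}$ depends continuously on $W$ in the norm $\|\cdot\|_*$.

By Lemma \ref{lem:adm}, $\Lambda=H+\kappa\jp{x}^2$ is selfadjoint on $\Sigma$ and $\Lambda\ge\frac14P^2+\jp{x}^2$ if $\kappa$ is large, locally uniformly in $W$. As forms on $\Sigma$,
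\[
i[H,\Lambda]=\kappa(x\cdot P+P\cdot x).
\]
The right side is form bounded by $\Lambda$, so Nelson's commutator theorem \cite[Theorem X.37]{RS} gives essential selfadjointness. The operator $K=\kappa(x\cdot P+P\cdot x)\Lambda^{-1}$ is bounded, and $H\Lambda^{-1}=\Lambda^{-1}(H+iK)$ on $D(H)$. Therefore
\begin{equation}\label{eq:similar}
e^{-itH}=\Lambda^{-1}e^{t(-iH+K)}\Lambda\qquad\text{on }\Sigma,
\end{equation}
and this is a strongly continuous group on $\Sigma$.

Let $r=2p/(p-1)$ and $q=4p/d>2$. By \eqref{eq:disp}, the Strichartz estimates \cite{KT} hold for $e^{-itH_0}$ on short intervals $I$. They show that
\[
u\mapsto\int_0^te^{-i(t-s)H_0}Wu(s)\,ds
\]
has norm at most $C(|I|+|I|^{1-2/q})\|W\|_{L^p+L^\infty}$ on $L^\infty_IL^2\cap L^q_IL^r$. By Duhamel's formula and the group law, $W\mapsto e^{-itH}$ is continuous in the operator norm of $L^2$, uniformly for bounded $t$. The operators $\Lambda:\Sigma\to L^2$, $\Lambda^{-1}:L^2\to\Sigma$ and $K$ are also norm continuous in $W$. By the Dyson series in $K$, so is $e^{t(-iH+K)}$. Now \eqref{eq:similar} gives continuity in the operator norm of $\Sigma$.
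\end{proof}

\begin{example}\label{exa}
(a) By \eqref{eq:disp} and Proposition \ref{pro:converse}, the flow $\chi_T$ of any Yajima--type Hamiltonian has bounded refocusing for $0<|T|<T_0$.

(b) Call $Q=\frac12P^2+V_0$ \emph{quadratic} if $A$ is linear and $V_0$ is a quadratic form, of any signature. Its flow $S_t=e^{t\mathbb S}$ is linear, and
\begin{equation}\label{eq:cov}
e^{-itQ}\pi(z)=\pi(S_tz)e^{-itQ}.
\end{equation}
Let $B_t$ be the upper right block of $S_t$. Both \eqref{eq:bdd} and \eqref{eq:proper} mean $\det B_T\ne0$. Since $B_t=tI+O(t^2)$ is analytic, this excludes only a discrete set of times.

(c) Let $H_0=Q+V_1$ be of Yajima--type, with $\nabla^2V_1\to0$ at infinity. Then $|\nabla V_1(x)-\nabla V_1(x')|\le\varepsilon|x-x'|+C_\varepsilon$ for every $\varepsilon>0$. By variation of constants, for every $\varepsilon>0$,
\begin{equation}\label{eq:asymp}
|\chi_t(z)-\chi_t(z')-S_t(z-z')|\le\varepsilon|z-z'|+C_{\varepsilon,t}.
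\end{equation}
If $\det B_T\ne0$ we get $|X(y,\eta)-X(y,\eta')|\ge c|\eta-\eta'|-C$, and \eqref{eq:bdd} follows.
\end{example}

We shall need the standard passage to a moving frame (see \cite{Hep}). Let $H=Q+W$, and let $z(t)=(x(t),\xi(t))$ solve $\dot z=\mathbb Sz-(0,\varphi(t))$. Differentiation on $\Sigma$ shows that
\begin{equation}\label{eq:frame}
\pi(z(t))^*e^{-itH}\pi(z(0))\ \text{ is the propagator of }\ Q+W(x+x(t))-\varphi(t)\cdot x,
\end{equation}
up to a scalar factor of modulus one. By \eqref{eq:cov} the factor is $1$ when $\varphi=0$.

\section{Proof of the main results}\label{sec:main}

Throughout this section $H=H_0+W$, where $H_0$ is a time-independent Yajima--type Hamiltonian with flow $\chi_t$, and $U=e^{-iTH}$.

\begin{theorem}[Dynamical Amrein--Berthier inequality]\label{the:main}
Let $W\in\cW$.
\begin{itemize}
\item[(i)] If $\chi_T$ has bounded refocusing \eqref{eq:bdd}, then \eqref{eq:AB} holds for all sets $E,F$ of finite measure.
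\item[(ii)] If $\chi_T$ is vertically proper \eqref{eq:proper}, then \eqref{eq:AB} holds for all bounded sets $E,F$.
\end{itemize}
In both cases $C=C(H,T,E,F)$.
\end{theorem}

\begin{theorem}[Exact criterion]\label{the:criterion}
Let $V$ be bounded from below and $W\in L^p+L^\infty$. Then \eqref{eq:AB} holds for all sets $E,F$ of finite measure if and only if $\|\one_FU\one_E\|_{\rm ess}<1$ for all such sets. The same equivalence holds for bounded sets.
\end{theorem}

\begin{remark}
Theorem \ref{the:main}(ii) contains \cite[Theorem 5.1]{DFN}. The perturbations allowed there are Lipschitz, or uniform limits of Yajima--type potentials $W_n$ with $\nabla W_n=o(|x|)$. In the second case $W_m-W_n$ is bounded with bounded Hessian for large $m,n$, so $W-W_n$ is uniformly continuous. Moreover, by \eqref{eq:flows}, adding $W_n$ to $V$ changes the flow by $o(|z|)$, which preserves vertical nonrefocusing.
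\end{remark}

\begin{proof}[Proof of Theorems \ref{the:main} and \ref{the:criterion}]
Let $K=\one_FU\one_E$. Since
\[
\|f\|=\|Uf\|\le\|K\|\|f\|+\|f\|_{L^2(E^c)}+\|Uf\|_{L^2(F^c)},
\]
the bound $\|K\|<1$ implies \eqref{eq:AB}. Conversely, \eqref{eq:AB} implies $\|K\|^2\le1-C^{-2}$, which proves the necessity in Theorem \ref{the:criterion}. It remains to show that $\|K\|<1$ under the hypotheses of either theorem.

In both cases $\|K\|_{\rm ess}<1$. Indeed, in Theorem \ref{the:main} the operator $K$ is compact by Proposition \ref{pro:approx} and Theorem \ref{the:compact}. Suppose $\|K\|=1$. Then
\[
\cK=\ker(I-K^*K)=\{f\in L^2:\ f=\one_Ef,\ Uf=\one_FUf\}
\]
is nonzero and finite dimensional.

We claim that $\cK\subset D(H)\cap H^2_{\rm loc}$. For Theorem \ref{the:main} this follows from Theorem \ref{the:reg} and Proposition \ref{pro:approx}. For Theorem \ref{the:criterion}, let $L=H+c$ be the admissible operator of Lemma \ref{lem:adm}, and suppose that $f\in\cK\setminus D(L)$. The unit vectors $h_t=m_t(L)f/\|m_t(L)f\|$ tend weakly to zero by \eqref{eq:weak}. Since $U$ commutes with $L$, Lemma \ref{lem:key}, applied to $f$ and to $Uf$, gives $\|\one_{F^*}U\one_{E^*}h_t\|\to1$. Thus $\|\one_{F^*}U\one_{E^*}\|_{\rm ess}=1$, against the hypothesis. The claim follows.

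If a function in $H^2_{\rm loc}$ vanishes a.e.\ on a measurable set, so do its first and second derivatives \cite[Lemma 7.7]{GT}. Hence, for $f\in\cK$, the function $Hf$ vanishes outside $E$. Likewise $UHf=HUf$ vanishes outside $F$, because $U$ preserves $\Sigma$, respectively $D(L)$. So $H\cK\subset\cK$, and $\cK$ contains an eigenfunction of $H$.

We now use unique continuation in the form proved by Garrigue \cite[Section 1.2]{Gar}: if $A$ is smooth and $q\in L^p_{\rm loc}$ with $p>\max(2,2d/3)$, then an $H^2_{\rm loc}(\rd)$ solution of $(P^2+q)f=0$ which vanishes on a set of positive measure is zero. Our eigenfunction vanishes on $E^c$, and this contradiction ends the proof.
\end{proof}

\begin{remark}\label{rem:small}
Let $H=-\frac12\Delta+W$ with $W\in L^\infty$ and $T\ne0$. By Duhamel's formula and Theorem \ref{the:compact}, $\|\one_FU\one_E\|_{\rm ess}\le|T|\|W\|_\infty$. So \eqref{eq:AB} holds on all sets of finite measure when $|T|\|W\|_\infty<1$.
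\end{remark}

\begin{remark}
For $W\in\cW$, $|E|<\infty$ and every $T>0$ one has the observability inequality
\[
\|u(0)\|^2\le C\int_0^T\|u(t)\|^2_{L^2(E^c)}\,dt.
\]
To see this, fix $0<\tau<\min(T,T_0)$, apply Theorem \ref{the:main}(i) and Example \ref{exa}(a) between the times $s$ and $s+\tau$, and integrate in $s\in(0,T-\tau)$.
\end{remark}

We turn to the dependence of the constant on the sets.

\begin{theorem}[Uniform constant]\label{the:uniform}
Let $H=Q+W$, with $Q$ quadratic and $W\in\cW$, and let $\det B_T\ne0$. For every $M>0$ there is $C=C(H,T,M)$ such that \eqref{eq:AB} holds for all sets with $|E|,|F|\le M$.
\end{theorem}

\begin{proof}
We use the translation argument of \cite{AB}, applied to infinitesimal shifts, to extract a compact sequence from a sequence of almost counterexamples. Write $S=S_T$. We have
\begin{equation}\label{eq:almost}
\|U\pi(\zeta)-\pi(S\zeta)U\|\to0\qquad\text{as }\zeta\to0.
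\end{equation}
For Lipschitz $W$ this follows from \eqref{eq:frame} and Duhamel's formula, and the general case follows from Proposition \ref{pro:approx}.

Fix a free ultrafilter on $\mathbb N$. All limits in $n$ in this proof are taken along it. Let $\mathcal H$ be the Hilbert space of bounded sequences $(f_n)$ in $L^2$, with norm $\lim\|f_n\|$, modulo sequences of norm zero. For sequences of sets $\bE=(E_n)$, $\bF=(F_n)$, put $|\bE|=\lim|E_n|$ and
\[
\cK(\bE,\bF)=\{(f_n)\in\mathcal H:\ \lim\|f_n\|_{L^2(E_n^c)}=\lim\|Uf_n\|_{L^2(F_n^c)}=0\}.
\]
Choose $\cA\in FIO(S)$ with $\|U-\cA\|\le1/2$. Its kernel is bounded by Theorem \ref{the:compact}. A finite orthonormal system in $\cK(\bE,\bF)$ has representatives which are orthonormal for each $n$, so
\begin{equation}\label{eq:dim}
\dim\cK(\bE,\bF)\le4\lim\|\one_{F_n}\cA\one_{E_n}\|_{HS}^2\le C|\bE||\bF|.
\end{equation}
If the theorem fails, then $\cK(\bE,\bF)\ne\{0\}$ for some $\bE,\bF$ with $|\bE|,|\bF|\le M$.

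\emph{Step 1: invariance under infinitesimal shifts.} After enlarging $\bE,\bF$, we may assume that for some $\varepsilon>0$ the space $\cK=\cK(\bE,\bF)$ does not grow when each of $\bE,\bF$ is enlarged by measure at most $\varepsilon$. Otherwise, successive enlargements by $2^{-j}$ would contradict \eqref{eq:dim}. Let $\mu$ be the infimum of $|\bE'|+|\bF'|$ over the sequences $E_n'\subset E_n$, $F_n'\subset F_n$ with $\cK(\bE',\bF')=\cK$. Fix such a pair, made of sets of finite measure, with $|\bE'|+|\bF'|<\mu+\varepsilon$. Denoting by $\zeta_x$ the position component of $\zeta\in\rdd$, set
\[
\tau_n(\zeta)=|(E_n'+\zeta_x)\setminus E_n'|+|(F_n'+(S\zeta)_x)\setminus F_n'|.
\]
This is a continuous function of $\zeta$ which vanishes at $0$.

Let $\lim\zeta_n=0$, and suppose that $\lim\tau_n(\zeta_n)\le\varepsilon$. By \eqref{eq:almost}, the unitary operator $(\pi(\zeta_n))$ on $\mathcal H$ maps $\cK$ to vectors localized on the translated sets. By the choice of $\varepsilon$ it maps $\cK$ into $\cK$, hence onto $\cK$. Thus $\cK$ is also localized on the intersections of $E_n',F_n'$ with their translates. It follows that $|\bE'|+|\bF'|-\lim\tau_n(\zeta_n)\ge\mu$, and so $\lim\tau_n(\zeta_n)<\varepsilon$.

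The value $\varepsilon$ is therefore never attained by $\lim\tau_n(\zeta_n)$. Neither is a larger value, since one could then find $s_n\in[0,1]$ with $\lim\tau_n(s_n\zeta_n)=\varepsilon$. We conclude that $(\pi(\zeta_n))$ preserves $\cK$ whenever $\lim\zeta_n=0$. These operators commute on $\mathcal H$, so they have a common eigenvector $(f_n)\in\cK$, with $\|f_n\|=1$. In particular
\begin{equation}\label{eq:eigen}
\lim\zeta_n=0\quad\Longrightarrow\quad\lim|\langle\pi(\zeta_n)f_n,f_n\rangle|=1.
\end{equation}

\emph{Step 2: compactness up to shifts.} Let
\[
\beta_n(\delta)=\sup_{|\zeta|\le\delta}\bigl(1-|\langle\pi(\zeta)f_n,f_n\rangle|^2\bigr).
\]
Then $\lim_n\beta_n(\delta)\to0$ as $\delta\to0$. Otherwise, for some $c\in(0,1)$, the shortest vectors $\zeta_n$ with $1-|\langle\pi(\zeta_n)f_n,f_n\rangle|^2\ge c$ would violate \eqref{eq:eigen}. As in L\'evy's continuity theorem, average over $|\eta|\le\delta$ the identity
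\[
1-|\langle\pi(0,\eta)f_n,f_n\rangle|^2=\iint\bigl(1-\cos\eta\cdot(x-x')\bigr)|f_n(x)|^2|f_n(x')|^2\,dx\,dx'.
\]
We find that $|f_n|^2$ has mass at least $1-2\beta_n(\delta)$ in some ball of radius $C/\delta$. Two balls of mass greater than $1/2$ intersect. Hence there are points $y_n$ with $\lim_n\|f_n\|_{L^2(|x-y_n|>R)}\to0$ as $R\to\infty$. The same argument for $\widehat f_n$ gives points $\eta_n$. Put $z_n=(y_n,\eta_n)$. Since $\one_{|x|<R}\one_{|D|<R}$ is compact, the limit $f=\lim\pi(z_n)^*f_n$ exists in norm, and $\|f\|=1$. This remains true if $z_n$ is changed by a bounded sequence. So we may assume that either $\mathbb Sz_n=0$ for all $n$, or $\lim|\mathbb Sz_n|=\infty$.

Let $U_n=\pi(Sz_n)^*U\pi(z_n)$. If $U$ is replaced here by an element of $FIO(S)$, then \eqref{eq:FIO} shows that the images of a fixed $\pi(z)g$ are bounded in $\mathcal S(\rd)$. By density and Proposition \ref{pro:approx}, $(U_nh)$ is relatively compact for every $h\in L^2$. Thus $U_n$ converges strongly to an isometry $U_\infty$. For every $\lambda>0$,
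\[
|\{|f|>\lambda\}|\le\lim\bigl(|E_n|+\lambda^{-2}\|f\|^2_{L^2((E_n-y_n)^c)}\bigr)=|\bE|.
\]
Hence $E_0=\{f\ne0\}$ has finite measure. For the same reason so has $F_0=\{U_\infty f\ne0\}$.

\emph{Step 3: the case $\mathbb Sz_n=0$.} Write $W=W'+W''$ as in the definition of $\cW$. The potentials $W_y=W(\cdot+y)-W'(y)$ are bounded from $\Sigma$ to $L^2$, uniformly in $y$. As such operators, $W_{y_n}$ converges strongly to some $W_\infty\in\cW$. Indeed, the uniformly continuous parts converge locally uniformly and are $O(\jp{x})$, while the $L^p$ parts either converge in $L^p$ or escape to infinity. Since $S_tz_n=z_n$, the operator $U_n$ is a unimodular multiple of $e^{-iT(Q+W_{y_n})}$. By Duhamel's formula, $U_\infty$ is a unimodular multiple of $e^{-iT(Q+W_\infty)}$. Then $f$ contradicts Theorem \ref{the:main}(i).

\emph{Step 4: the case $\lim|\mathbb Sz_n|=\infty$.} Let $\zeta=\lim\mathbb Sz_n/|\mathbb Sz_n|$. For $s\in\R$ put $t_n=s/|\mathbb Sz_n|$, so that $t_n\to0$ and $S_{t_n}z_n-z_n\to s\zeta$. By \eqref{eq:frame} and the uniform bound on $W_y$, there are unimodular numbers $c(t,z)$ with
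\[
\|c(t,z)\pi(S_tz)^*e^{-itH}\pi(z)h-h\|\le C|t|\|Nh\|,\qquad h\in\Sigma,
\]
uniformly in $z$. Therefore $\pi(z_n)^*e^{-it_nH}\pi(z_n)$ converges strongly to a unimodular multiple of $\pi(s\zeta)$. The same holds with $Sz_n$ and $S\zeta$ in place of $z_n$ and $\zeta$. Since $U$ commutes with $e^{-it_nH}$, we obtain
\[
U_\infty\pi(s\zeta)=c(s)\pi(sS\zeta)U_\infty,\qquad|c(s)|=1.
\]
Choose distinct $s_j\to0$ so fast that $\tilde E=\bigcup_j(E_0+s_j\zeta_x)$ and $\tilde F=\bigcup_j(F_0+s_j(S\zeta)_x)$ have finite measure. The functions $\pi(s_j\zeta)f$ are linearly independent, because the generator of $s\mapsto\pi(s\zeta)$ has purely absolutely continuous spectrum. Yet all the sequences $(\pi(z_n)\pi(s_j\zeta)f)_n$ belong to $\cK\bigl((\tilde E+y_n),(\tilde F+(Sz_n)_x)\bigr)$. This contradicts \eqref{eq:dim}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Call a unitary operator $U$ \emph{focusing} if for every $\varepsilon>0$ there are sets $E,F$ and a unit vector $f$ with
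\begin{equation}\label{eq:focus}
|E|+|F|+\|f\|_{L^2(E^c)}+\|Uf\|_{L^2(F^c)}<\varepsilon.
\end{equation}
If $e^{-iTH}$ is focusing, then \eqref{eq:AB} fails for a pair of sets of finite measure: take the unions of the sets corresponding to $\varepsilon=2^{-j}$. Also, $U$ is focusing as soon as a sequence $c_n\pi(w_n)^*U\pi(z_n)$, $|c_n|=1$, converges strongly to a focusing operator.

\begin{proposition}\label{pro:focus}
\begin{itemize}
\item[(i)] For $H=Q+V_1$ as in Example \ref{exa}(c), inequality \eqref{eq:AB} holds on all sets of finite measure if and only if $\det B_T\ne0$.
\item[(ii)] There is a Yajima--type Hamiltonian $H=-\frac12\Delta+V$, with $V\ge0$, which satisfies vertical nonrefocusing at every $T\ne0$ and for which $e^{-i\pi H}$ is focusing.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Sufficiency is Theorem \ref{the:main}(i). Suppose $\det B_T=0$, so that $S_T(0,\eta_0)=(0,\xi_0)$ for some $\eta_0,\xi_0\ne0$. By \eqref{eq:cov} and the functional calculus,
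\[
e^{-iTQ}\bigl(\one_{\{|\eta_0\cdot x|<\delta\}}g\bigr)=\one_{\{|\xi_0\cdot x|<\delta\}}e^{-iTQ}g.
\]
For small $\delta$, this function and its initial datum have squared norm comparable to $\delta$. At most $C\delta/R$ of it lies outside $B(0,R)$, since $g$ and $e^{-iTQ}g$ are Schwartz functions. Choosing $R$ large and then $\delta$ small, we see that $e^{-iTQ}$ is focusing.

Let $z_n(t)=(x_n(t),\xi_n(t))=\chi_t(0,ne_1)$. By \eqref{eq:asymp}, $x_n(t)=nB_te_1+o(n)$, so $|x_n(t)|\to\infty$ for a.e.\ $t$. By \eqref{eq:frame}, up to a phase, $\pi(z_n(t))^*e^{-itH}\pi(z_n(0))$ is the propagator of $Q+R_n$, where
\[
R_n(t,x)=V_1(x+x_n(t))-V_1(x_n(t))-x\cdot\nabla V_1(x_n(t)).
\]
Here $|R_n|\le C|x|^2$ and $R_n\to0$ a.e. By Duhamel's formula on Schwartz data, these propagators converge strongly to $e^{-itQ}$. Hence $e^{-iTH}$ is focusing.

(ii) Take $0\le\psi\in C_c^\infty(B(0,2))$ equal to $|x|^2/2$ on $B(0,1)$, and
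\[
V(x)=\sum_{n\ge1}n^2\psi\bigl((x-4^ne_1)/n\bigr).
\]
The supports are disjoint, so $H$ is of Yajima--type and $|\nabla V|\le C\log(2+|x|)$. Thus $X(0,\eta)=T\eta+o(|\eta|)$. On the other hand $V(x+4^ne_1)$ equals $|x|^2/2$ for $|x|\le n$, and is $O(|x|^2)$ uniformly in $n$. The translates of $e^{-i\pi H}$ therefore converge strongly to $e^{-i\pi N/2}$, which is focusing by the proof of (i).
\end{proof}

The next result should be compared with Theorem \ref{the:uniform} and Remark \ref{rem:small}.

\begin{proposition}\label{pro:bounded}
Let $d\ge2$ and $T>0$. There is a real $W\in C^\infty(\rd)$ with $\|W\|_\infty\le10/T$ such that $e^{-iT(-\Delta/2+W)}$ is focusing.
\end{proposition}

\begin{proof}
\emph{A time-dependent lens on the line.} We turn a diverging wave into a converging one by a two-level resonance, as in Bragg diffraction. Take a smooth $\theta(t)$ with $|\theta'|\le5/T$, equal to $0$ for $t\le T/3$ and to $\pi/2$ for $t\ge2T/3$. On $I=[T/3,2T/3]$ put
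\[
\phi_1=\frac{x^2}{2t},\qquad\phi_2=\frac{x^2}{2(t-T)},\qquad w(t,x)=2\theta'(t)\cos(\phi_1-\phi_2),
\]
and let $w=0$ for $t\notin I$. Fix $\beta\in C_c^\infty(\R)$ with $\|\beta\|=1$. Let $a(x)=(\varepsilon/x)^{1/2}\beta(\varepsilon\log(x/\lambda))$ for $x>0$, and $a=0$ otherwise. Then $\|a\|=1$ and $\|xa'+a/2\|=O(\varepsilon)$. For fixed $\varepsilon$, $a$ is the $L^2$ dilate by $\lambda$ of a function in $C_c^\infty(0,\infty)$.

For a phase $\phi=\gamma(t)x^2/2$ one has
\[
(i\partial_t+\tfrac12\partial_x^2)(be^{i\phi})=\bigl(ib_t+i\gamma(xb_x+\tfrac12b)+\tfrac12b_{xx}-\tfrac12(\gamma'+\gamma^2)x^2b\bigr)e^{i\phi}.
\]
The coefficient $\frac12(\gamma'+\gamma^2)$ vanishes for $\phi_1$ and $\phi_2$. For $2\phi_1-\phi_2$ and $2\phi_2-\phi_1$ it equals $q(t)=T^2t^{-2}(T-t)^{-2}$. Let $\mathcal L=i\partial_t+\frac12\partial_x^2-w$ and
\begin{align*}
v&=a\bigl(\cos\theta\,e^{i\phi_1}-i\sin\theta\,e^{i\phi_2}\bigr),\\
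r&=\theta'a\bigl(\cos\theta\,e^{i(2\phi_1-\phi_2)}-i\sin\theta\,e^{i(2\phi_2-\phi_1)}\bigr).
\end{align*}
In $L^2(\R)$, uniformly on $I$, we find
\[
\mathcal Lv=-r+O(\varepsilon)+O_\varepsilon(\lambda^{-2}),\qquad\mathcal L\Bigl(\frac r{qx^2}\Bigr)=-r+O_\varepsilon(\lambda^{-2}).
\]
Thus $v-r/(qx^2)$ is an approximate solution, equal to $v$ at the endpoints of $I$. For large $\lambda$, the solution of $\mathcal Lu=0$ with $u=ae^{i\phi_1}$ at $t=T/3$ therefore satisfies $u=-iae^{i\phi_2}+O(\varepsilon)$ at $t=2T/3$. Outside $I$ the evolution is free. By the formula for the free kernel, $|u(0)|$ and, up to $O(\varepsilon)$, $|u(T)|$ are the functions $(2\pi T/3)^{-1/2}|\widehat a(\mp3x/T)|$. These concentrate at the origin as $\lambda\to\infty$.

\emph{Removing the time dependence.} Consider the potential $w(x_1/k,x_2)$ on $\rd$. In the frame \eqref{eq:frame} moving with velocity $ke_1$ it becomes $w(t+x_1/k,x_2)$. As $k\to\infty$, by Duhamel's formula, the propagator in this frame converges strongly to the tensor product of the above evolution in $x_2$ and the free evolution in the other variables. Take as datum $u(0,x_2)$ times a fixed Gaussian in the other variables. Take for $E$ and $F$, in the moving frame, the product of a large ball in those variables and a very short interval in $x_2$. Then choose $\varepsilon$, $\lambda$ and $k$, in this order. For each $n$ we obtain a smooth potential $W_n$, with $|W_n|\le10/T$, and a solution $u_n$ for which the left side of \eqref{eq:focus} is less than $1/n$.

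\emph{Gluing.} Choose $R_n\ge1$ with $\|u_n(t)\|_{L^2(|x|>R_n)}\le1/n$ for $0\le t\le T$. Let $W$ be smooth, with $|W|\le10/T$, and equal to $W_n(\cdot-a_n)$ on widely separated balls $B(a_n,R_n)$. By Duhamel's formula, $u_n(t,\cdot-a_n)$ stays within $20/n$ of the solution for $W$ with the same datum.
\end{proof}

Finally, the Hamiltonian cannot be allowed to depend on time, even for compact sets. A different use of real, compactly supported potentials, at the endpoint of the Hardy principle, appears in \cite{FS}.

\begin{proposition}\label{pro:time}
Let $d=1$ and $T>\pi$. There is a real $W\in C^\infty([0,T]\times\R)$, vanishing for $|x|\ge1$, such that $i\partial_tu=(\frac12N+W)u$ has a nonzero solution $u\in C^1([0,T];\mathcal S(\R))$ with $u(0)$ and $u(T)$ compactly supported.
\end{proposition}

The flow differs from a rotation by a bounded amount. So for $T\notin\pi\mathbb Z$ it satisfies both \eqref{eq:bdd} and vertical nonrefocusing. Tensor products give examples in every dimension.

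\begin{proof}
Let $\gamma(t,x)=\pi^{-1/4}e^{-it/2-x^2/2}$. Let $\sigma$ be a fixed smooth step, translated so that $\sigma=0$ for $x\le R$ and $\sigma=1$ for $x\ge R+1$. Put
\[
v(t)=\gamma(t)-\one_{\{t\le\pi\}}e^{-itN/2}(\sigma\gamma(0))-\one_{\{t\ge T-\pi\}}e^{-i(t-T)N/2}(\sigma\gamma(T)).
\]
The operators $e^{\pm i\pi N/2}$ are multiples of the reflection $x\mapsto-x$. Hence the jumps of $v$ and of its time derivatives are supported in $x\le-R$, and $v$ is a smooth solution of $i\partial_tv=\frac12Nv$ for $x\ge0$. At $t=0$ and $t=T$ it equals $(1-\sigma)\gamma$, because $T>\pi$. As $R\to\infty$, $v-\gamma\to0$ in $\mathcal S$, uniformly in $t$. For large $R$ we can thus write $v=|v|e^{i\varphi_0}$ on $[0,T]\times[0,2]$, with $|v|>0$ and $\varphi_0$ smooth.

We join $v$ to its mirror image, using the hydrodynamic form of the equation. Let $\kappa(x)\in[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,2]$. On $[0,T]\times[0,2]$ set
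\[
m(t,x)=\kappa\int_x^\infty|v|^2\,dx'+(1-\kappa)\int_x^\infty|\gamma|^2\,dx',\qquad\rho=-\partial_xm.
\]
For large $R$ we have $\rho>0$. Define $\varphi$ by $\rho\,\partial_x\varphi=\partial_tm$ and $\varphi(t,2)=\varphi_0(t,2)$, and let $u=\sqrt\rho\,e^{i\varphi}$. By local conservation of mass for $v$, we have $u=v$ on $[1,2]$. Near $x=0$ we have $u=|\gamma|e^{i\varphi(t,0)}$. Extending $u$ by $v$ for $x\ge2$, and then evenly, we get a smooth function which is compactly supported at $t=0$ and $t=T$. The identity $\partial_t\rho+\partial_x(\rho\,\partial_x\varphi)=0$ says that $W=(i\partial_tu-\frac12Nu)/u$ is real on $|x|\le2$. It is smooth and vanishes for $1\le|x|\le2$, and we extend it by zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} W.~O. Amrein and A.~M. Berthier, On support properties of $L^p$-functions and their Fourier transforms, \emph{J. Funct. Anal.} 24 (1977), 258--267.
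\bibitem{AHS} J. Avron, I. Herbst and B. Simon, Schr\"odinger operators with magnetic fields. I. General interactions, \emph{Duke Math. J.} 45 (1978), 847--883.
\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.
\bibitem{Ben} M. Benedicks, On Fourier transforms of functions supported on sets of finite Lebesgue measure, \emph{J. Math. Anal. Appl.} 106 (1985), 180--183.
\bibitem{CGNR} E. Cordero, K. Gr\"ochenig, F. Nicola and L. Rodino, Wiener algebras of Fourier integral operators, \emph{J. Math. Pures Appl.} 99 (2013), 219--233.
\bibitem{DF} P. D'Ancona and D. Fiorletta, A dynamical Amrein--Berthier uncertainty principle, arXiv:2504.13746.
\bibitem{DFN} P. D'Ancona, D. Fiorletta and F. Nicola, A phase space criterion for dynamical Amrein--Berthier uncertainty, arXiv preprint, June 2026.
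\bibitem{EKPV} L. Escauriaza, C.~E. Kenig, G. Ponce and L. Vega, The sharp Hardy uncertainty principle for Schr\"odinger evolutions, \emph{Duke Math. J.} 155 (2010), 163--187.
\bibitem{FBM} A. Fern\'andez-Bertolin and E. Malinnikova, Dynamical versions of Hardy's uncertainty principle: a survey, \emph{Bull. Amer. Math. Soc.} 58 (2021), 357--375.
\bibitem{FS} X.-M. Fu and T. Sun, Compactly supported real scalar potentials realizing the Hardy uncertainty endpoint for Schr\"odinger evolutions, arXiv:2609.20202.
\bibitem{Gar} L. Garrigue, Unique continuation for many-body Schr\"odinger operators and the Hohenberg--Kohn theorem. II. The Pauli Hamiltonian, \emph{Doc. Math.} 25 (2020), 869--898; arXiv:1901.03207.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Gro} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.
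\bibitem{Hep} K. Hepp, The classical limit for quantum mechanical correlation functions, \emph{Comm. Math. Phys.} 35 (1974), 265--277.
\bibitem{Jam} P. Jaming, Nazarov's uncertainty principles in higher dimension, \emph{J. Approx. Theory} 149 (2007), 30--41.
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.
\bibitem{LS} H. Leinfelder and C.~G. Simader, Schr\"odinger operators with singular magnetic vector potentials, \emph{Math. Z.} 176 (1981), 1--19.
\bibitem{Naz} F.~L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, \emph{Algebra i Analiz} 5 (1993), no.~4, 3--66.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\bibitem{SVW} C. Shubin, R. Vakilian and T. Wolff, Some harmonic analysis questions suggested by Anderson--Bernoulli models, \emph{Geom. Funct. Anal.} 8 (1998), 932--964.
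\bibitem{Sim} B. Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc.} 7 (1982), 447--526.
\bibitem{Tat} D. Tataru, Phase space transforms and microlocal analysis, in \emph{Phase Space Analysis of Partial Differential Equations II}, Scuola Normale Superiore, Pisa, 2004, 505--524.
\bibitem{WWZ} G. Wang, M. Wang and Y. Zhang, Observability and unique continuation inequalities for the Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 21 (2019), 3513--3572.
\bibitem{Yaj} K. Yajima, Schr\"odinger evolution equations with magnetic fields, \emph{J. Analyse Math.} 56 (1991), 29--76.
\end{thebibliography}

\end{document}
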